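\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\myparagraph}[1]{\medskip{\noindent\bf{#1}~~}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\LLL}{\mathfrak L}
\newcommand{\TTT}{\mathfrak T}
\newcommand{\oo}{{\bf o}}
\newcommand{\0}{{\bf 0}}
\newcommand{\bx}{\overline{(x,L)}}
\newcommand{\La}{\Lambda}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\tz}{\tilde 0}
\newcommand{\tu}{\tilde 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{An Integral Min-Max-Theorem for Sums of $k$-Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Min-Max-Theorem of Huber and Kolmogorov from one $k$-submodular function to a sum of any number of them, with one dual vector per summand. For integer functions the dual vectors can be chosen integral. Alternatively they can be chosen half-integral and, up to signs, unified. The denominator $2$ is then necessary for every $k\ge2$.

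The integrality comes from a generalization of Frank's discrete separation theorem. We prove it for products of flag semilattices, which include stars and all finite lattices, and also for strongly tree-submodular functions.
\end{abstract}

\section{Introduction}

The duality theory of submodular set functions has two basic results. The Min-Max-Theorem of Edmonds \cite{Edmonds} describes the minimum of a single function. The discrete separation theorem of Frank \cite{Frank} concerns two functions: between a supermodular function $g$ and a submodular function $f\ge g$ there is a modular function, and it can be chosen integer if $f$ and $g$ are. The second result is the stronger one. It is equivalent to the polymatroid intersection theorem \cite{Edmonds} and to Fenchel-type duality \cite{FujiFenchel}, and its combinatorial content lies in the integrality.

\myparagraph{$k$-submodular functions}live on products of stars with $k$ leaves. Huber and Kolmogorov \cite{HK} proved a Min-Max-Theorem for them, with integer optimal solutions, which extends the bisubmodular case $k=2$ \cite{CunGreen,FujiMinMax}. Kuivinen \cite{Kuivinen} obtained a theorem of the same kind for products of diamonds. Fujishige and Tanigawa \cite{FT} generalized both to transversal submodular functions. All of these are theorems about a single function.

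\myparagraph{This work: separation and sums.}
We prove the counterpart of Frank's theorem. The role of modular functions is taken by separable functions, that is, sums of functions of one coordinate. {\bf Our results} are the following.
\begin{itemize}
\item Integral separation holds for $k$-submodular functions, and more generally on every product of flag semilattices. This covers products of arbitrary finite lattices, which need not be distributive or even modular. It gives an integral Min-Max-Theorem for sums, and the case of one summand yields the theorem of \cite{HK} (Section~\ref{sec:main}).
\item On stars, the separating function can instead be taken to be a unified vector in the sense of \cite{HK}, with half-integral entries of either sign. Integer entries are not always possible (Section~\ref{sec:unified}).
\item Integral separation holds for the strongly tree-submodular functions of \cite{Kolmogorov}, on all trees (Section~\ref{sec:trees}).
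\end{itemize}

\myparagraph{Related work: the basic LP relaxation.}
Kolmogorov, Thapper and \v{Z}ivn\'y \cite{KTZ} showed that the basic LP relaxation of a valued constraint satisfaction problem is exact if its terms admit a multimorphism containing a semilattice operation, and also if they are tree-submodular. By LP duality this gives separation by \emph{some real} separable function. Our contribution is the integrality and the unified form. In particular, for the functions of Section~\ref{sec:main}, the dual of the basic LP relaxation of a feasible instance with integer costs has an integer optimal solution. Exactness alone does not imply this: in Section~\ref{sec:disc} we give multimorphisms for which the relaxation is exact and arbitrarily large denominators are needed.

Half-integral flows and packings are known to certify the minimum for sums of certain basic binary $k$-submodular functions \cite{IWY,IYY}. For $k=2$, our theorem on unified vectors says that two intersecting integral bisubmodular polyhedra share a half-integral point, and we claim no novelty for this case. See \cite{Iwamasa} for recent work on discrete convexity over root systems.

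\myparagraph{Related work: methods.}
Semilattices of intervals and Lov\'asz extensions on products of trees are taken from the work of Hirai \cite{Hirai0ext,HiraiL}. Flag semilattices and the $\ell^\infty$-geometry of their chains were studied by Haettel \cite{Haettel}. We also use the double cover familiar from vertex packing \cite{NT}, and dynamic programming on graphs with at most one cycle, cf.\ \cite{Weiss}. Section~\ref{sec:unified} is inspired by the use of edge costs in half-integrality proofs for multiflows \cite{Karzanov}. The main step in our proof is to shift the arguments of the two extensions against each other by a generic vector. At a minimizer of the shifted problem, either a factor of the domain splits into smaller ones, or the problem decomposes along a very sparse graph.

\section{Definitions and Notations}

Throughout, $\KK$ stands for either $\ZZ$ or $\RR$, and $[n]:=\{1,\dots,n\}$.

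Consider a finite meet-semilattice with least element $\oo$. We write $p\sim q$ if $p$ and $q$ have a common upper bound, in which case $p\vee q$ exists. The semilattice is \emph{flag} if any three elements that are pairwise related by $\sim$ have a common upper bound. In a flag semilattice the set $\{r\le p\mid r\sim q\}$ is closed under joins, so it has a largest element $p|q$. We define
$$p\sqcap q:=p\wedge q,\qquad p\sqcup q:=(p|q)\vee(q|p).$$
The join exists because $p|q\sim q$ and $q|p\le q$.

Let $D=D_1\times\dots\times D_n$ be a product of flag semilattices, with componentwise operations and least element $\0$. A function $f:D\to\RR\cup\{\infty\}$ is \emph{submodular} if
\begin{equation}\label{eq:sub}
f(T\sqcap U)+f(T\sqcup U)\le f(T)+f(U)\qquad\text{for all }T,U,
\end{equation}
and $g$ is \emph{supermodular} if $-g$ is submodular. We use the same words on other domains that carry operations $\sqcap,\sqcup$. A function $y$ is \emph{separable over $\KK$} if $y(T)=\sum_iy_i(T_i)$ with $y_i:D_i\to\KK$.

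Every finite lattice is a flag semilattice, and there $\sqcup$ is the join. The star $\TTT$ with root $\oo$ and a set $\LLL$ of $k$ pairwise incomparable leaves is another example. Here $\ell\sqcap\ell'=\ell\sqcup\ell'=\oo$ for distinct leaves, and the submodular functions on $\TTT^n$ are the \emph{$k$-submodular} functions. The finite polar spaces of \cite{HiraiL} are flag semilattices as well.

For $(x,L)\in\RR^n\times\LLL^n$ let $\bx$ be the separable function on $\TTT^n$ whose $i$-th term is $0$ at $\oo$, is $x_i$ at $L_i$, and is $-x_i$ at all other leaves. For $x\ge0$ these are the \emph{unified} vectors of \cite{HK}. We write $\|x\|:=\sum_i|x_i|$.

\section{Min-Max-Theorem for Sums}\label{sec:main}

\subsection{The Theorems}

Our main theorem is the following.

\begin{theorem}\label{thm:sep}
Let $D$ be a product of flag semilattices, let $f:D\to\KK\cup\{\infty\}$ be submodular and let $g:D\to\KK\cup\{-\infty\}$ be supermodular. If $g\le f$, then there is a function $y$, separable over $\KK$, with
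$$g\le y\le f.$$
\end{theorem}

On stars, one number and one leaf per coordinate suffice.

\begin{theorem}\label{thm:uni}
In Theorem~\ref{thm:sep} let $D=\TTT^n$ with $k\ge2$, and let $f(\0)=g(\0)=0$. Then there is $(x,L)\in(\frac12\KK)^n\times\LLL^n$ with $g\le\bx\le f$.
\end{theorem}

Before proving these theorems we derive the Min-Max-Theorem. For $f$ with $f(\0)=0$, let $P_{FT}(f)$ be the set of real separable $y\le f$ with $y_i(\oo)=0$ for all $i$. On stars this is the polyhedron of \cite{FT}.

\begin{theorem}\label{thm:minmax}
Let $f_1,\dots,f_m:D\to\KK\cup\{\infty\}$ be submodular with $f_j(\0)=0$. Then
$$\min_{T\in D}\sum_{j=1}^mf_j(T)=\max_{y^j\in P_{FT}(f_j),\ j\in[m]}\ \sum_{i=1}^n\min_{t\in D_i}\sum_{j=1}^my^j_i(t).$$
The maximum is attained by functions $y^j$ that are separable over $\KK$. If $D=\TTT^n$ with $k\ge2$, it is also attained by functions $y^j=\overline{(x^j,L^j)}$ with $x^j\in(\frac12\KK)^n$.
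\end{theorem}
\begin{proof}
The inequality ``$\ge$'' is immediate. Let $\mu\le0$ be the minimum. On $D^m$ let $f(T^1,\dots,T^m):=\sum_jf_j(T^j)$. Let $g$ be $0$ at $(\0,\dots,\0)$, be $\mu$ at $(T,\dots,T)$ for $T\ne\0$, and be $-\infty$ elsewhere. Then $g$ is supermodular and $g\le f$.

Take $y$ from Theorem~\ref{thm:sep} or Theorem~\ref{thm:uni}. It vanishes at $(\0,\dots,\0)$, so we may assume that each of its terms vanishes at $\oo$. Write $y=\sum_jy^j(T^j)$. Setting all blocks but one to $\0$ shows $y^j\in P_{FT}(f_j)$, and $y\ge g$ shows $\sum_jy^j(T)\ge\mu$ for all $T$.
\end{proof}

If $f_j$ does not depend on coordinate $i$, then $y_i^j\le0$, and $y^j_i$ can be replaced by $0$. The right hand side is then the dual of the basic LP relaxation. Without the assumption $f_j(\0)=0$, one obtains an integer optimal dual solution in the same way, by taking $g=\mu$ on the whole diagonal and replacing each such $y^j_i$ by its maximum.

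The case $m=1$ gives a slightly sharper form of the theorem of \cite{HK}.

\begin{cor}
Let $k\ge2$ and let $f:\TTT^n\to\KK$ be $k$-submodular with $f(\0)=0$. Then there is $(x,L)\in\KK_{\ge0}^n\times\LLL^n$ with $-\bx\le f$ and $-\|x\|=\min f$.
\end{cor}
\begin{proof}
Take $y$ from Theorem~\ref{thm:minmax} and put $x_i:=-\min y_i$. Let $K$ minimize $f$ and choose $L\in\LLL^n$ with $L\ge K$. From $y(K)\le f(K)=-\|x\|$ we get $y_i(K_i)=-x_i$ for all $i$. Apply \eqref{eq:sub} to $T,K$ and then to $T\sqcup K,K$. As $f((T\sqcup K)\sqcup K)\ge f(K)$, this gives
$$f(T)\ge y(T\sqcap K)+y((T\sqcup K)\sqcap K)-y(K)=-\bx(T).\qedhere$$
\end{proof}

If $L'_i\ne L_i$ for all $i$, then $\overline{(x,L')}\le-\bx\le f$. The existence of such a pair $(x,L')$ is the nontrivial half of \cite[Theorem~1]{HK} and of its integer version.

The rest of this section proves Theorem~\ref{thm:sep}.

\subsection{Intervals of a Lattice}

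A star cannot be translated, so we first move to a domain where shifts make sense. For a finite lattice $\La$ with bottom $0$ and top $1$, let $\La^*:=\{(a,b)\in\La^2\mid a\le b\}$ and $\omega:=(0,1)$. We equip $\La^*$ with the componentwise order $\preceq$ and with the operations
\begin{align*}
(a,b)\sqcap(a',b')&:=(a\wedge a',\ b\vee b'),\\
(a,b)\sqcup(a',b')&:=\big((a\wedge b')\vee(a'\wedge b),\ (a\vee b')\wedge(a'\vee b)\big).
\end{align*}
Both operations take values in $\La^*$ and are monotone with respect to $\preceq$. Note that
\begin{equation}\label{eq:comp}
(a,b)\sqcup(a',b')=(a\vee a',\ b\wedge b')\qquad\text{if }a\vee a'\le b\wedge b'.
\end{equation}

\begin{lem}\label{lem:embed}
For every flag semilattice $C$ there are a finite lattice $\La$ with $|\La|\ge2$ and a map $\iota:C\to\La^*$ preserving $\sqcap$ and $\sqcup$, such that $\iota(\oo)=\omega$, and $\iota(p)\preceq\iota(q)$ only if $p=q$.
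\end{lem}
\begin{proof}
Add to $C$ a new element $q^\perp$ for each $q\in C$. Put $p^\perp\le q^\perp$ if $q\le p$, and $p\le q^\perp$ if $p\sim q$. This gives a poset with bottom $\oo$, top $\oo^\perp$ and an order-reversing involution $\perp$. In this poset, $p$ and $q$ have meet $p\wedge q$, and $p$ and $q^\perp$ have meet $p|q$. If $p\sim q$, then $p\vee q$ is still their join, by the flag property.

Let $\La$ be the Dedekind--MacNeille completion, which preserves all existing meets and joins, and let $\iota(p):=(p,p^\perp)$. The three facts above and their images under $\perp$ give $\iota(p)\sqcap\iota(q)=\iota(p\wedge q)$ and
$$\iota(p)\sqcup\iota(q)=\big((p|q)\vee(q|p),\ (q|p)^\perp\wedge(p|q)^\perp\big)=\iota(p\sqcup q).$$
Finally, $\iota(p)\preceq\iota(q)$ means $p\le q$ and $q\le p$.
\end{proof}

Now let $\La=\La_1\times\dots\times\La_n$ with all $|\La_i|\ge2$, so that $\La^*=\prod_i\La_i^*$. We call a pair of submodular functions $\phi,\psi:\La^*\to\KK\cup\{\infty\}$ \emph{admissible} if $\phi$ is non-increasing and $\psi$ is non-decreasing with respect to $\preceq$, and
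$$\phi(\omega)=\psi(\omega)=0,\qquad\phi+\psi\ge0.$$
Theorem~\ref{thm:sep} will be reduced to the following statement.

\begin{prop}\label{prop:adm}
For every admissible pair there is a function $X$ on $\prod_i\La_i^*$, separable over $\KK$, with $-\psi\le X\le\phi$.
\end{prop}

\subsection{Properties of Filtrations}

A \emph{filtration} $w$ of $\La$ consists, for each $i\in[n]$, of a chain $0=p_{i0}<\dots<p_{ir_i}=1$ in $\La_i$ and real \emph{levels} $s_{i1}>\dots>s_{ir_i}$. For $\tau\in\RR$ define $w(\tau)\in\La$ by $w(\tau)_i:=p_{ij}$, where $j$ is the number of levels in coordinate $i$ that exceed $\tau$.

In this subsection $\phi:\La^*\to\KK\cup\{\infty\}$ is any submodular function with $\phi(\omega)=0$. We put
$$\hat\phi(w):=\int_0^\infty\phi\big(w(\tau),w(-\tau)\big)\,d\tau.$$
The integrand is a step function which vanishes for large $\tau$. We fix $w$ with $\hat\phi(w)<\infty$ and describe $\hat\phi$ near $w$.

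For each \emph{step} $e=(i,j)$ let $\La_e$ be the interval $[p_{i,j-1},p_{ij}]$ of $\La_i$. Let $\tL:=\prod_e\La_e$, with bottom $\tz$ and top $\tu$. For $a\in\tL$ and $\la\in\RR$ define $a^\la\in\La$ by
$$(a^\la)_i:=\begin{cases}a_{ij}&\text{if }s_{ij}=\la\text{ for some }j,\\ w(\la)_i&\text{otherwise.}\end{cases}$$
The map $a\mapsto a^\la$ preserves meets and joins, and $a^\la\le b^{\la'}$ for all $a,b$ whenever $\la>\la'$. The values of $w$ just to the right and just to the left of $\la$ are $\tz^\la$ and $\tu^\la$, respectively.

Let $S$ consist of $0$ and all numbers $\pm s_e$. For $a,b\in\tL$ and $\la\in S$ put
\begin{align*}
\theta_\la(a,b)&:=\phi(a^\la,b^{-\la})-\phi(\tz^\la,\tu^{-\la})&&\text{if }\la\ge0,\\
\theta_{-\la}(a,b)&:=\phi(b^\la,a^{-\la})-\phi(\tu^\la,\tz^{-\la})&&\text{if }\la>0,
\end{align*}
where $\theta_0(a,b):=\infty$ if $a^0\not\le b^0$. The subtracted terms are finite because $\hat\phi(w)$ is. Let $\phi_w:=\sum_{\la\in S}\theta_\la$.

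For $(a,b)\in\tL^*$ and small $\eps>0$ we define a filtration $w^\eps$ as follows. Replace each step $e=(i,j)$ by the steps $[p_{i,j-1},a_e]$, $[a_e,b_e]$, $[b_e,p_{ij}]$ with levels $s_e+\eps$, $s_e$, $s_e-\eps$, and omit those with equal ends.

\begin{lem}\label{lem:local}\
\begin{enumerate}
\item[(a)] For $\la\in S$, the function $\theta_\la$ vanishes at $(\tz,\tu)$ and depends only on the $a_e$ with $s_e=\la$ and the $b_e$ with $s_e=-\la$. If $\la\ne0$, it is submodular on the lattice $\tL\times\tL^\op$, where $\op$ reverses the order.
\item[(b)] $\phi_w(a,b)\ge\phi_w(a\wedge b,a\vee b)$ for all $a,b\in\tL$.
\item[(c)] On $\tL^*$ the function $\phi_w$ is submodular. It is non-increasing or non-decreasing if $\phi$ is.
\item[(d)] $\hat\phi(w^\eps)=\hat\phi(w)+\eps\,\phi_w(a,b)$ for $(a,b)\in\tL^*$ and small $\eps>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M:=\tL\times\tL^\op$. The map sending $Z=(a,b)$ to $\bar Z:=(b,a)$ is an order-reversing involution of $M$. For fixed $\la>0$, the function $\kappa(a,b):=\phi(a^\la,b^{-\la})$ is submodular on the lattice $M$ by \eqref{eq:comp}. Up to constants, $\theta_\la(Z)=\kappa(Z)$ and $\theta_{-\la}(Z)=\kappa(\bar Z)$. This gives the last claim of (a). The other claims of (a) hold by definition.

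In $M$ we have $Z\wedge\bar Z=(a\wedge b,a\vee b)$ and $Z\vee\bar Z=\overline{Z\wedge\bar Z}$. So $\theta_\la+\theta_{-\la}$ satisfies the inequality in (b). So does $\theta_0$, since $\theta_0(a,b)$ is either infinite or equal to $\theta_0(a\wedge b,a\vee b)$.

For (c) let $Z,Z'\in\tL^*$, so that $Z\le\bar Z$ and $Z'\le\bar Z'$ in $M$. The elements $Y:=Z\wedge\bar Z'$ and $Y':=Z'\wedge\bar Z$ of $M$ have meet $Z\sqcap Z'$ and join $Z\sqcup Z'$. Hence
\begin{align*}
\kappa(Z)+\kappa(\bar Z')+\kappa(Z')+\kappa(\bar Z)
&\ge\kappa(Y)+\kappa(\bar Y')+\kappa(Y')+\kappa(\bar Y)\\
&\ge\kappa(Z\sqcap Z')+\kappa(Z\sqcup Z')\\
&\qquad+\kappa(\overline{Z\sqcap Z'})+\kappa(\overline{Z\sqcup Z'}).
\end{align*}
Thus $\theta_\la+\theta_{-\la}$ is submodular on $\tL^*$. So is $\theta_0$, because $(a,b)\mapsto(a^0,b^0)$ preserves $\sqcap$ and $\sqcup$. Monotonicity is inherited term by term.

For (d), note that for every $\la\in S$ we have $w^\eps=a^\la$ on $(\la,\la+\eps)$ and $w^\eps=b^\la$ on $(\la-\eps,\la)$. Outside these intervals, $w^\eps$ and $w$ agree almost everywhere.
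\end{proof}

Next we bound $\phi$ from below in terms of $\phi_w$. For a step $e=(i,j)$ and $u\in\La$ let
$$\pi_e^-(u):=(u_i\wedge p_{ij})\vee p_{i,j-1},\qquad\pi_e^+(u):=(u_i\vee p_{i,j-1})\wedge p_{ij}.$$
In any lattice $\pi_e^-\le\pi_e^+$. Define $\pi_w:\La^*\to\tL^*$ by
$$\pi_w(u,v)_e:=\begin{cases}(\pi^-_e(u),\pi^-_e(v))&\text{if }s_e>0,\\
(\pi^-_e(u),\pi^+_e(v))&\text{if }s_e=0,\\
(\pi^+_e(u),\pi^+_e(v))&\text{if }s_e<0.\end{cases}$$

\begin{lem}\label{lem:proj}
For all $z\in\La^*$ we have $\phi(z)\ge\phi_w(\pi_w(z))$.
\end{lem}
\begin{proof}
Let $z=(u,v)$ and $(a,b):=\pi_w(z)$. We may assume $\phi(z)<\infty$, and then all values below are finite. Let $P=(p,p'):=(\tz^0,\tu^0)$ and
$$(u',v'):=z\sqcup P=\big((u\wedge p')\vee(v\wedge p),\ (u\vee p')\wedge(v\vee p)\big).$$
We have $v\wedge p\le u'\le v\wedge p'$ and $u\vee p\le v'\le u\vee p'$. Therefore
\begin{align*}
Q&:=z\sqcap P=(u\wedge p,\ v\vee p'),\\
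Q'&:=(z\sqcup P)\sqcap P=(v\wedge p,\ u\vee p'),
\end{align*}
and by \eqref{eq:comp}
$$(z\sqcup P)\sqcup P=\big((u\wedge p')\vee p,\ (v\vee p)\wedge p'\big)=(a^0,b^0).$$
Two applications of submodularity give
\begin{equation}\label{eq:two}
\phi(z)\ge\phi(Q)+\phi(Q')-\phi(P)+\theta_0(a,b).
\end{equation}

Let $\la_1>\dots>\la_r$ be the positive elements of $S$. Put $P_0:=\omega$ and $P_j:=(\tu^{\la_j},\tz^{-\la_j})$. Then $P_{j-1}=(\tz^{\la_j},\tu^{-\la_j})$ and $P_r=P$. By \eqref{eq:comp}, $\sqcap$ and $\sqcup$ restrict to the meet and join of the lattice $[0,p]\times[p',1]^\op$. This lattice contains $Q$ and $Q'$, and $P_0,\dots,P_r$ is a chain from its bottom to its top. For $R\in\{Q,Q'\}$ we thus have
$$\phi(R\sqcap P_j)-\phi(R\sqcap P_{j-1})\ge\phi\big((R\sqcap P_j)\sqcup P_{j-1}\big)-\phi(P_{j-1}).$$
The element $(R\sqcap P_j)\sqcup P_{j-1}$ equals $(a^{\la_j},b^{-\la_j})$ for $R=Q$, and it equals $(b^{\la_j},a^{-\la_j})$ for $R=Q'$. Summing over $j$ yields
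$$\phi(Q)\ge\sum_j\theta_{\la_j}(a,b),\qquad\phi(Q')\ge\sum_j\theta_{-\la_j}(a,b)+\phi(P).$$
Together with \eqref{eq:two} this proves the lemma.
\end{proof}

\subsection{Graphs with at Most One Cycle}

\begin{lem}\label{lem:sparse}
Let $G$ be a connected multigraph with no more edges than nodes. Let each edge $e$ carry a variable $z_e$ ranging over a finite lattice. Let each node $\nu$ carry a function $\theta_\nu$ of the variables on its edges, with values in $\KK\cup\{\infty\}$. Assume that $\sum_\nu\theta_\nu\ge0$, and that $G$ is a tree or all $\theta_\nu$ are submodular. Then there are $\KK$-valued functions $X_{\nu,e}(z_e)$, one for each end $\nu$ of each edge $e$, such that the two functions of every edge add up to zero and $\theta_\nu\ge\sum_eX_{\nu,e}$ for every $\nu$.
\end{lem}
\begin{proof}
We allow loops. A loop gives its node two separate arguments, which are set equal only in the hypothesis $\sum_\nu\theta_\nu\ge0$. We use induction on the number of nodes.

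Suppose that $e$ joins distinct nodes $\nu,\nu'$, and let $z,z'$ be their remaining arguments. Contract $e$ and give the new node the function
$$\min_{z_e}\big(\theta_\nu(z_e,z)+\theta_{\nu'}(z_e,z')\big).$$
The hypotheses are preserved, since partial minimization preserves submodularity. Induction provides the functions on all other edges. Write their sum at the new node as $Y(z)+Y'(z')$. The functions
$$\gamma(z_e):=\min_z\big(\theta_\nu(z_e,z)-Y(z)\big),\quad\gamma'(z_e):=\min_{z'}\big(\theta_{\nu'}(z_e,z')-Y'(z')\big)$$
take values in $\KK\cup\{\infty\}$ and satisfy $\gamma+\gamma'\ge0$. Any $\KK$-valued $X_{\nu,e}=-X_{\nu',e}$ between $-\gamma'$ and $\gamma$ completes the solution.

A single node without edges is trivial. There remains a single node with one loop, that is, a submodular function $\theta(p,q)$ with $\theta(p,p)\ge0$ for all $p$. For any $r$, the function
$$\theta(p_1,p_2)+\theta(p_2,p_3)+\dots+\theta(p_r,p_1)$$
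is submodular and invariant under cyclic shifts. If it took a negative value, its least minimizer would be invariant too. That minimizer would be of the form $(p,\dots,p)$, a contradiction. So the digraph with arc lengths $\theta(p,q)$ has no negative cycle. Let $X(p)\in\KK$ be the least length of a possibly empty walk starting at $p$. Then $\theta(p,q)\ge X(p)-X(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
We use induction on $\sum_i(|\La_i|-2)$, for all $n$ simultaneously. Choose $c_1,\dots,c_n>0$ linearly independent over $\QQ$. For a filtration $w$, let $w+c$ be obtained by adding $c_i$ to all levels in coordinate $i$.

\emph{Step 1: the function $\hat\phi(w+c)+\hat\psi(w)$ attains a finite minimum.}
If all levels of $w$ are zero, its value is at most $0$, as $\phi$ is non-increasing. Fix a maximal chain in each $\La_i$ and allow equal consecutive levels. The filtrations on these chains then form a polyhedral cone of level vectors $t$. The hyperplanes $t_e=\pm t_{e'}$ and $t_e=0$ cut it into finitely many relatively open cones. On each of them, $(w(\tau),w(-\tau))$ runs through a fixed sequence of pairs, on intervals whose lengths are linear in $t$. So $\hat\phi$ is either infinite on such a cone, or finite and linear on its closure. The same holds for $\hat\psi$.

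Hence the set where our function is finite is a finite union of polyhedra $\{t\mid t+c\in C,\ t\in C'\}$, where $C,C'$ are closed cones on which $\hat\phi,\hat\psi$, respectively, are linear. Along a recession direction $d\in C\cap C'$ the slope is $\hat\phi(d)+\hat\psi(d)$, which is non-negative as $\phi+\psi\ge0$. So the minimum is attained.

Let $w$ be a minimizer. The filtrations $w$ and $w+c$ have the same steps, and thus the same lattice $\tL$. Put $\tilde\phi:=\phi_{w+c}$ and $\tilde\psi:=\psi_w$. As $w^\eps+c=(w+c)^\eps$, Lemma~\ref{lem:local}(d) gives $\tilde\phi+\tilde\psi\ge0$ on $\tL^*$. By Lemma~\ref{lem:local}(a) and (c), the pair $(\tilde\phi,\tilde\psi)$ is admissible.

\emph{Step 2: there is a function $\tilde X$ on $\prod_e\La_e^*$, separable over $\KK$, with $-\tilde\psi\le\tilde X\le\tilde\phi$.}
If some coordinate of $w$ has more than one step, then $\sum_e(|\La_e|-2)<\sum_i(|\La_i|-2)$, and induction applies. So assume that coordinate $i$ has a single step for every $i$, with level $t_i$ in $w$ and level $s_i=t_i+c_i$ in $w+c$. Then $\tL=\La$.

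Form a multigraph $G$ with a node $(\phi,\la)$ for each term $\theta_\la$ of $\tilde\phi$ and a node $(\psi,\la)$ for each term of $\tilde\psi$. For every $i$ there are two edges:
\begin{itemize}
\item the variable $a_i\in\La_i$ joins $(\phi,s_i)$ to $(\psi,t_i)$;
\item the variable $b_i\in\La_i^\op$ joins $(\phi,-s_i)$ to $(\psi,-t_i)$.
\end{itemize}
By Lemma~\ref{lem:local}(a), each term depends only on the edges at its node. It is submodular unless the node is one of the two \emph{zero nodes} $(\phi,0)$ and $(\psi,0)$. By Lemma~\ref{lem:local}(b), the sum of all terms is non-negative for all $a,b\in\La$. Since every term vanishes at $\omega$, the same is true for the sum over each component of $G$.

Let $G_0$ be the multigraph with nodes $(\phi,|\la|)$ and $(\psi,|\la|)$, in which for each $i$ one edge joins $(\phi,|s_i|)$ to $(\psi,|t_i|)$. Consider a component of $G_0$ with $r$ edges. The $r$ corresponding numbers $c_i=s_i-t_i$ are linearly independent and lie in the $\QQ$-span of the values $|\la|$ at its nodes. So it has at least $r$ nodes other than zero nodes. Being connected, it has at most $r+1$ nodes in all. It is therefore either a tree with at most one zero node, or it has exactly one cycle and no zero node.

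The graph $G$ arises from a two-fold covering of $G_0$ by identifying the two copies of each zero node. Above a component of the first kind lie two trees, disjoint or glued at one node. Above a component of the second kind lie components with exactly one cycle and no zero node. Hence Lemma~\ref{lem:sparse} applies to every component of $G$. Let $\tilde X$ be the sum of the resulting functions $X_{\nu,e}$ over all nodes $\nu=(\phi,\la)$ and their edges. Then $\tilde X\le\tilde\phi$ and $-\tilde X\le\tilde\psi$.

\emph{Step 3: returning to $\La^*$.}
Let $X:=\tilde X\circ\pi_w$. It is separable over $\KK$, as each component of $\pi_w$ depends on a single coordinate. Since $c>0$ and $\pi_e^-\le\pi_e^+$, we have $\pi_{w+c}(z)\preceq\pi_w(z)$. Lemma~\ref{lem:proj} and the monotonicity of $\tilde\phi$ now give
\begin{align*}
\phi(z)&\ge\tilde\phi(\pi_{w+c}(z))\ge\tilde\phi(\pi_w(z))\ge X(z),\\
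\psi(z)&\ge\tilde\psi(\pi_w(z))\ge-X(z).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $h:=-g$, so that $f+h\ge0$. We first arrange that $f(\0)=h(\0)=0$. Add a factor $\{\oo<\ell\}$ and put $f'(\ell,T):=f(T)$, $f'(\oo,\0):=0$, and $f':=\infty$ elsewhere. Define $h'$ likewise. These functions are submodular and $f'+h'\ge0$. If $y'$ is separable and $-h'\le y'\le f'$, then $y'(\ell,\cdot)$ solves the original problem.

So let $f(\0)=h(\0)=0$. Applying Lemma~\ref{lem:embed} to each factor gives a map $\iota:D\to\La^*$. With $\min\emptyset=\infty$, define
$$\phi(z):=\min\{f(T)\mid\iota(T)\preceq z\},\qquad\psi(z):=\min\{h(U)\mid z\preceq\iota(U)\}.$$
These functions are submodular, because $\iota$ preserves the operations and the operations are monotone. Since $\iota(T)\preceq\iota(U)$ forces $T=U$, we have $\phi+\psi\ge0$, $\phi\circ\iota=f$ and $\psi\circ\iota=h$. Thus $(\phi,\psi)$ is admissible. Take $X$ from Proposition~\ref{prop:adm} and let $y:=X\circ\iota$.
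\end{proof}

\section{Unified Vectors}\label{sec:unified}

In this section we prove Theorem~\ref{thm:uni} and show that it is sharp.

\subsection{The Lov\'asz Extension}

With Section~\ref{sec:trees} in mind, we consider finite trees $\Gamma_1,\dots,\Gamma_n$ whose edges have length $1$ and are oriented arbitrarily. We write $d$ for the distance in each tree. If the midpoint of two vertices $p,q$ is a vertex, let $p\sqcap q=p\sqcup q$ be this vertex. Otherwise let $p\sqcap q$ be the tail and $p\sqcup q$ the head of the edge containing it. For a star oriented away from its root, these are the operations of $\TTT$.

Let $f$ be a function on the product $\Gamma$ of the vertex sets, and let $u$ be a point in the product of the metric trees. For $0<\tau<1$ define $u^\tau\in\Gamma$ by rounding every $u_i$ that lies inside an edge: to the head if its distance from the tail exceeds $\tau$, and to the tail otherwise. The \emph{Lov\'asz extension} of $f$ is $F(u):=\int_0^1f(u^\tau)\,d\tau$. A \emph{geodesic} moves each coordinate along a shortest path at constant speed.

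The next lemma is essentially known \cite{Lovasz,Qi,HiraiL}. We include the short proof.

\begin{lem}\label{lem:convex}
If $f:\Gamma\to\RR\cup\{\infty\}$ is submodular, then $F$ is convex along geodesics.
\end{lem}
\begin{proof}
A geodesic lies in a product of paths, which we identify with a box in $\RR^n$. Let $\check f(u)$ be the least expectation of $f$ over distributions on the integer points of the box with mean $u$. The function $\check f$ is convex, and $\check f\le F$.

If $\check f(u)<\infty$, take an optimal distribution with least second moment. Moving equal mass from $p,q$ to $p\sqcap q,p\sqcup q$ preserves the mean and optimality. It lowers the second moment if $|p_i-q_i|\ge2$ for some $i$. So the support lies in the cube $\prod_i\{\lfloor u_i\rfloor,\lceil u_i\rceil\}$. There $f$ is a submodular function of the set of coordinates that are at a head, and the usual uncrossing makes the support a chain. The only distribution on a chain with mean $u$ is that of $u^\tau$. Hence $\check f=F$.
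\end{proof}

For stars and $f(\0)=0$ we prolong each edge to a half-line, called a \emph{leg}, and write $|u_i|:=d(\oo,u_i)$. Let $u^\tau_i$ be the leaf on the leg of $u_i$ if $|u_i|>\tau$, and $\oo$ otherwise. Then $F(u):=\int_0^\infty f(u^\tau)\,d\tau$ is the positively homogeneous continuation of the Lov\'asz extension, so it is convex along geodesics as well.

\subsection{Proof of Theorem~\ref{thm:uni}}

\begin{proof}
Let $F$ and $H$ be the homogeneous extensions of $f$ and $h:=-g$. For $c\in\RR^n_{\ge0}$ let
$$V(c):=\inf\{F(u)+H(v)\mid d(u_i,v_i)\le c_i\text{ for all }i\}.$$
Fix the legs of all $u_i$ and $v_i$, and fix two chains, on which $f$ and $h$ respectively are finite, that are to contain all $u^\tau$ and all $v^\tau$. This leaves a linear program in the non-negative variables $|u_i|,|v_i|$. Each of its constraints has at most two non-zero coefficients, equal to $\pm1$, and right hand side $0$ or $c_i$. The origin is feasible. The program is bounded, because a recession direction has $u=v$ and $F+H\ge0$.

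As there are finitely many such programs, the infimum is attained, and $V$ is piecewise linear, positively homogeneous and non-increasing. For integer $c$ the vertices of such systems are half-integral, so $V(c)\in\frac12\KK$. Moreover $V$ is convex, by Lemma~\ref{lem:convex} and because the distance between two geodesics in a tree is a convex function of the parameter.

Choose an open cone in $\RR^n_{>0}$ on which $V$ is linear, say $V(c)=-\sum_i\alpha_ic_i$. Then $\alpha\ge0$. For every $i$ the cone contains two integer points that differ by the $i$-th unit vector, so $\alpha_i\in\frac12\KK$. By convexity, $V(c')\ge-\sum_i\alpha_ic'_i$ for all $c'\ge0$. Fix $c$ in the cone and an optimal pair $(u,v)$ for it. Then
\begin{equation}\label{eq:lag}
F(u')+H(v)+\sum_i\alpha_id(u'_i,v_i)\ge0\qquad\text{for all }u'.
\end{equation}
Since $F(u)+H(v)=-\sum_i\alpha_ic_i$, equality holds for $u'=u$, and $d(u_i,v_i)=c_i>0$ whenever $\alpha_i>0$.

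If $\alpha_i=0$, let $x_i:=0$ and let $L_i$ be arbitrary. Otherwise choose a point $m_i\ne\oo$ strictly between $u_i$ and $v_i$, and let $L_i$ be the leaf on its leg. Exactly one of $u_i,v_i$ lies beyond $m_i$ on this leg. Put $x_i:=\alpha_i$ if it is $v_i$, and $x_i:=-\alpha_i$ if it is $u_i$.

Let $T\in\TTT^n$ with $f(T)<\infty$. For large $R$ let $RT$ be the point obtained by scaling $T$ by $R$. Let $\eps_i:=1$ if the path from $u_i$ to $RT_i$ starts towards $v_i$, and $\eps_i:=-1$ otherwise. Let $u'$ be the point at a small parameter $\delta>0$ on the geodesic from $u$ to $RT$. Then
\begin{align*}
F(u')&\le F(u)+\delta\big(Rf(T)-F(u)\big),\\
d(u'_i,v_i)&=d(u_i,v_i)-\delta\,\eps_i\,d(u_i,RT_i)\qquad\text{if }\alpha_i>0.
\end{align*}
So \eqref{eq:lag} gives
\begin{equation}\label{eq:ray}
Rf(T)-F(u)\ge\sum_i\alpha_i\eps_i\,d(u_i,RT_i).
\end{equation}
Suppose that $\alpha_i>0$ and that $T_i$ is a leaf. If $RT_i$ lies on the same side of $m_i$ as $v_i$, then $\eps_i=1$ and $\bx_i(T_i)=\alpha_i$. Otherwise $\bx_i(T_i)=-\alpha_i$. In both cases $\alpha_i\eps_i\ge\bx_i(T_i)$. As $R\to\infty$, the ratio $d(u_i,RT_i)/R$ tends to $1$ if $T_i$ is a leaf and to $0$ if $T_i=\oo$. Dividing \eqref{eq:ray} by $R$ thus yields $f(T)\ge\bx(T)$.

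Exchanging the roles of $(f,u)$ and $(h,v)$, with the same points $m_i$, changes the sign of $x$. Hence also $h\ge-\bx$.
\end{proof}

\subsection{Sharpness}

\begin{prop}
For every $k\ge2$ there are $f,g:\TTT^2\to\ZZ$ as in Theorem~\ref{thm:uni} such that $g\le\bx\le f$ forces $|x_2|=\frac12$.
\end{prop}
\begin{proof}
Call two of the leaves $+$ and $-$, and let $\sigma$ be the automorphism of $\TTT$ that exchanges them and fixes the rest. Let $\beta$ be $0$ at $\oo$, be $-1$ at the leaf $-$, and be $1$ at all other leaves. Both $\beta$ and $d$ are $k$-submodular (for $d$ see \cite{IWY}). Put
$$f(T):=\beta(T_1)+d(T_1,T_2),\qquad g(T):=-d(T_1,\sigma T_2).$$
The only negative value of $f$ is $f(-,-)=-1$, and $g(-,-)=-2$. So $g\le f$. A separable $y$ between them satisfies
$$y(+,+)\le1,\quad y(-,-)\le-1,\quad y(+,-)\ge0,\quad y(-,+)\ge0.$$
The first two values have the same sum as the last two, so all four inequalities are tight. Hence $y_2(+)-y_2(-)=1$. For $y=\bx$ this difference is $0$ or $\pm2x_2$.
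\end{proof}

Taking $f_1=f$ and $f_2=-g$ shows that halves are also needed in the last statement of Theorem~\ref{thm:minmax}.

\section{Relation to Tree-Submodular Functions}\label{sec:trees}

Let $\Gamma$ be a product of oriented trees as in Section~\ref{sec:unified}. If each tree is oriented away from a root, the submodular functions on $\Gamma$ are the strongly tree-submodular functions of \cite{Kolmogorov}.

\begin{theorem}
Let $f:\Gamma\to\KK$ be submodular and $g:\Gamma\to\KK$ supermodular, with $g\le f$. Then some function that is separable over $\KK$ lies between them.
\end{theorem}
\begin{proof}
Let $h:=-g$ and let $p$ minimize $f+h$. Let $N_i$ be the star with root $p_i$ whose leaves are the neighbours of $p_i$. For $T\in N:=\prod_iN_i$ define, with the operations of $\Gamma$,
$$f_p(T):=f(p\sqcap T)+f(p\sqcup T)-2f(p),$$
and define $h_p$ likewise. Both vanish at $p$, and $f_p+h_p\ge0$.

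Let $F$ be the Lov\'asz extension of $f$, and let $F_p$ be the homogeneous extension of $f_p$ on the stars $N_i$. Consider a point $z$ with $d(p_i,z_i)<\frac12$ for all $i$, and let $z^\tau$ be its rounding in these stars. For almost all $\tau$, its rounding in $\Gamma$ is $p\sqcup z^\tau$ if $\tau<\frac12$, and $p\sqcap z^{1-\tau}$ if $\tau>\frac12$. So $F(z)=f(p)+F_p(z)$. By Lemma~\ref{lem:convex} and homogeneity, $F_p$ is convex along geodesics. Its value at the midpoint of $T,U\in N$ is $\frac12(f_p(T\sqcap U)+f_p(T\sqcup U))$, now with the operations of the stars. Thus $f_p$ is submodular on $N$, and so is $h_p$.

Theorem~\ref{thm:sep} gives $y$, separable over $\KK$, with $-h_p\le y\le f_p$. We may assume $y_i(p_i)=0$ for all $i$. For $q\in\Gamma$ let $q'_i$ be the neighbour of $p_i$ towards $q_i$, with $q_i':=p_i$ if $q_i=p_i$, and put
$$Y(q):=\sum_id(p_i,q_i)\,y_i(q'_i).$$
The geodesic from $p$ to $q$ starts in the direction $z$ with $z_i$ on the leg of $q_i'$ and $|z_i|=d(p_i,q_i)$. By convexity,
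$$f(q)-f(p)\ge F_p(z)\ge\int_0^\infty y(z^\tau)\,d\tau=Y(q).$$
In the same way $h(q)-h(p)\ge-Y(q)$. Hence $g\le g(p)+Y\le f(p)+Y\le f$.
\end{proof}

\section{Discussion}\label{sec:disc}

For finite-valued functions, the basic LP relaxation is exact as soon as both operations in \eqref{eq:sub} are commutative \cite{KTZ}. One might hope that Theorem~\ref{thm:sep} holds in the same generality. It does not, even with a bounded denominator.

Let $C=\{0,\frac1m,\dots,1\}$. Put $p\sqcap q:=1$ if $p+q>1$ and $p\sqcap q:=0$ otherwise, and put $p\sqcup q:=p+q-(p\sqcap q)$. On $C^3$ let $s(T):=T_1+T_2+T_3$, $f:=\lceil s\rceil$ and $g:=\lfloor s\rfloor$. Then
$$f(T\sqcap U)+f(T\sqcup U)=\lceil s(T)+s(U)\rceil\le f(T)+f(U),$$
and similarly $g$ is supermodular. A separable $y$ between $g$ and $f$ can be normalized so that $y_i(0)=0$, and it satisfies $y(T)=1$ whenever $s(T)=1$. This forces the $y_i$ to be equal and additive. So $y=s$, which takes the value $\frac1m$.

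These operations are not idempotent. We do not know whether integral separation holds for finite-valued functions under every pair of commutative idempotent operations. The weakly tree-submodular functions of \cite{Kolmogorov} would be a natural first case.

Finally, our theorems are structural and do not give a minimization algorithm in the oracle model. As in \cite{HK}, a dual solution is an efficiently checkable certificate only if the inequalities $y^j\le f_j$ can be verified efficiently, for example when the summands have bounded arity.

\end{document}
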